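# Liouville groupoids are amenable: a proof by weak limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaimanovich proved that a measured or topological groupoid carrying a fiberwise Liouville invariant Markov operator is amenable. We give a short proof of both statements, under the original hypotheses, from one observation: a weak limit of Cesàro averages of bounded functions is harmonic. On a measured groupoid this limit is the invariant mean. On a topological groupoid we take the limit along moving fibers, which gives uniform convergence directly. No 0–2 law, boundary theory, medial limit, or equivalence between definitions of amenability is used. The same observation proves that every Poisson extension is amenable.

## 1. The theorem

We use the definitions of [K]. Let $G$ be a Borel groupoid with unit space $X\subset G$, source and target maps $s,t$, and fibers $G^x=t^{-1}(x)$. Functions are real valued, and $\alpha(f)=\int f\,d\alpha$.

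A *system* is a Borel family $\theta=(\theta^x)_{x\in X}$ of positive measures on the fibers. Fix a *Haar system* $\lambda$. This means that $g\lambda^{s(g)}=\lambda^{t(g)}$ for all $g$, and that there is a Borel $\rho\ge0$ such that every $\rho^x:=\rho\lambda^x$ is a probability measure.

An *invariant Markov operator* is an operator
$$Pf(g)=\int f(gk)\,d\pi^{s(g)}(k),$$
where $\pi$ is a system of probability measures. It acts on measures by $(\alpha P)(f)=\alpha(Pf)$. It preserves each fiber, and $(g\alpha)P=g(\alpha P)$ for measures $\alpha$ on $G^{s(g)}$. We call $P$ *Liouville at $x$* if $\lambda^xP\ll\lambda^x$ and the only $P$-fixed elements of $L^\infty(G^x,\lambda^x)$ are the constants.

**Measured groupoids.** Here $\mu$ is a measure on $X$ such that inversion preserves the null sets of $m=\int\lambda^x\,d\mu(x)$. As usual, $\lambda^x$, $\mu$ and $m$ are $\sigma$-finite. We regard $L^\infty(X,\mu)$ as a subalgebra of $L^\infty(G,m)$ through $t$.

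The groupoid $(G,\lambda,\mu)$ is *amenable* if there is a positive, unital, $L^\infty(X)$-linear map $L^\infty(G)\to L^\infty(X)$ commuting with all convolutions
$$(\theta*f)(g)=\int f(h^{-1}g)\,d\theta^{t(g)}(h),$$
where $\theta^x\ll\lambda^x$ and $\sup_x\theta^x(1)<\infty$. Such a map is called an *invariant mean*.

**Topological groupoids.** Here $G$ is locally compact, second countable and Hausdorff. A system of Radon measures is *continuous* if $x\mapsto\theta^x$ is continuous for the vague topology, that is, when tested against $C_c(G)$. The groupoid is *topologically amenable* if there are continuous systems of probability measures $\theta_n$ such that
$$\|g\theta_n^{s(g)}-\theta_n^{t(g)}\|\to0$$
uniformly on compact subsets of $G$. The operator $P$ has *continuous densities* if $\pi^x=p\lambda^x$ for a continuous $p\ge0$ on $G$.

**Theorem** (Kaimanovich [K, Theorems 4.2 and 6.1]). *Let $P$ be an invariant Markov operator on $G$.*

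**(a)** *If $(G,\lambda,\mu)$ is a measured groupoid and $P$ is Liouville at $\mu$-almost every $x$, then $(G,\lambda,\mu)$ is amenable.*

**(b)** *If $G$ is a topological groupoid, $\lambda$ is continuous, and $P$ has continuous densities and is Liouville at every $x$, then $G$ is topologically amenable.*

In (a) the transition probabilities may be singular. In (b) the density need not be bounded or compactly supported.

## 2. Previous proofs and what is new

For groups the theorem is due to Azencott [A] and Furstenberg [F]. For groupoids there are two established methods; see [K] and the account in [BK].

The first uses Derriennic's 0–2 laws [D]. For (a), the Cesàro 0–2 law gives approximately invariant systems, and [AR, Proposition 3.2.14] converts them into a mean. For (b), the proof in [K] has five steps:

1. Replace $P$ by $Q=(P+P^2)/2$, which is again Liouville.
2. Use the coincidence of the tail and Poisson boundaries of $Q$.
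3. Apply the 0–2 law for the tail boundary to get $\|(\delta_g-\delta_{t(g)})Q^n\|\to0$ for each $g$.
4. Check that these total variation norms are continuous in $g$.
5. Obtain uniformity from monotonicity in $n$ and Dini's theorem.

The second method, for (a) only, applies a medial limit along sample paths. It goes back to [CFW]. The existence of medial limits is not provable in ZFC [L].

Chu and Li [CL] extended the theorem to semigroupoids with absolutely continuous transition probabilities. They also proved the converse, as did Bühler and Kaimanovich [BK] in the measured case. Today one can also deduce (b) from pointwise convergence by Renault's theorem that Borel amenability implies topological amenability [R]. Alternatively, one can deduce it from (a) by Kranz's theorem that measurewise amenability implies topological amenability [Kr]. Both theorems have proofs much longer than the one below.

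**What is new** is the proof, not the statement.

- The main simplification is in (b), where all five steps disappear. We do not prove pointwise convergence and then upgrade it. A failure of uniform convergence directly produces a nonconstant harmonic function on a limit fiber. The only preparation is Lemma 2, which concerns a single step of $P$.
- In (a) we write down the mean as a weak\* limit. This needs neither approximately invariant systems nor a path space.

The underlying devices are classical. The projection in Lemma 1 is well known for groups, and has been used to prove amenability of groups and hypergroups; see [G, §2] and [NS, §3]. Our contribution in (a) is to observe that it works for groupoids, with singular transitions allowed. The proof of (b) is modeled on the standard proof that unique ergodicity forces uniform convergence of ergodic averages [O]. To our knowledge, this argument along moving fibers has not been applied to the theorem before.

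We assume only the theorems of Banach–Alaoglu, Radon–Nikodym, Fubini and Tietze, and two textbook facts about positive Radon measures on second countable locally compact Hausdorff spaces:

- A sequence bounded on each compact set has a vaguely convergent subsequence.
- Products of vaguely convergent sequences converge vaguely.

Throughout, $A_n=(P+\dots+P^n)/n$. Since $PA_n-A_n=(P^{n+1}-P)/n$, we have
$$|PA_nf-A_nf|\le \frac2n\sup|f|. \tag{1}$$

## 3. The measured case

By a *kernel operator* on a $\sigma$-finite measure space $(Z,m)$ we mean an operator $Kf(z)=\int f\,dK_z$, given by a measurable family of positive measures of bounded mass, which sends null functions to null functions. It is weak\* continuous on $L^\infty(Z,m)$, because it is the adjoint of the map $\alpha\mapsto\alpha K$ on finite signed measures $\alpha\ll m$.

**Lemma 1.** *Let $P$ be a kernel operator with $P1=1$. There is a positive unital linear operator $E$ on $L^\infty(Z,m)$ such that $PE=E$, and $E$ commutes with every kernel operator that commutes with $P$.*

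*Proof.* Let $Ef$ be the weak\* limit of $A_nf$ along a fixed free ultrafilter. It exists by Banach–Alaoglu, and $E$ is positive, unital and linear. By weak\* continuity, (1) gives $PE=E$, and $KA_n=A_nK$ gives $KE=EK$. ∎

**Proof of (a).** Apply Lemma 1 to $P$ on $(G,m)$. We show that $E$ is an invariant mean.

The function $Ef$ is $P$-fixed. So on almost every fiber it is almost everywhere equal to a constant, namely $\rho^x(Ef)$. Thus $E$ maps into $L^\infty(X)$. It is $L^\infty(X)$-linear, because multiplication by a bounded nonnegative function of $t(g)$ is a kernel operator commuting with $P$.

Convolution by $\theta$ commutes with $P$, since both compositions send $f$ to
$$g\mapsto\iint f(h^{-1}gk)\,d\theta^{t(g)}(h)\,d\pi^{s(g)}(k).$$
It is also a kernel operator. Indeed, let $f\ge0$ be null. Then $\lambda^{t(h)}(f)=0$ for $m$-almost every $h$. By inversion, $\lambda^{s(h)}(f)=0$ for $m$-almost every $h$. Since $\lambda$ is invariant and $\theta^x\ll\lambda^x$,
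$$\lambda^x(\theta*f)=\int\lambda^{s(h)}(f)\,d\theta^x(h)=0\qquad\text{for $\mu$-almost every }x.$$
Hence $E$ commutes with convolution by $\theta$. ∎

## 4. The topological case

The function $p(g^{-1}h)$ is continuous on the closed set $\{(g,h):t(g)=t(h)\}$. Extend it to a continuous function $q\ge0$ on $G\times G$. Then
$$Pu(g)=\int q(g,h)\,u(h)\,d\lambda^{t(g)}(h). \tag{2}$$
All limits of measures in this section are vague limits.

**Lemma 2.** *Let $x_j\to x$ in $X$, and let $u_j,u:G\to[0,1]$ be Borel functions with $u_j\lambda^{x_j}\to u\lambda^x$. Let $\alpha_j$ and $\alpha$ be finite positive measures on $G^{x_j}$ and $G^x$, with $\alpha_j\to\alpha$ and $\alpha_j(1)\to\alpha(1)$. Then $\alpha_j(Pu_j)\to\alpha(Pu)$.*

*Proof.* By (2), $\alpha_j(Pu_j)$ is the integral of $q$ against $\alpha_j\otimes u_j\lambda^{x_j}$. These measures converge to $\alpha\otimes u\lambda^x$. Since $q$ is an increasing limit of nonnegative functions in $C_c(G\times G)$,
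$$\liminf_j\alpha_j(Pu_j)\ge\alpha(Pu).$$
The same argument applies to $1-u_j$ and $1-u$, because $\lambda^{x_j}\to\lambda^x$. As $P1=1$ and $\alpha_j(1)\to\alpha(1)$, it gives $\limsup_j\alpha_j(Pu_j)\le\alpha(Pu)$. ∎

**Proof of (b).** Put $\theta_n^x=\delta_xA_n$. Lemma 2, with point masses $\alpha_j$ and a continuous $u_j=u$, shows that $P$ preserves continuous functions $G\to[0,1]$. Hence each $\theta_n$ is a continuous system of probability measures. By invariance, $g\theta_n^{s(g)}=\delta_gA_n$.

Suppose that $\|\delta_gA_n-\delta_{t(g)}A_n\|$ does not tend to zero uniformly on some compact set. Then there are $\varepsilon>0$, integers $n_j\to\infty$, points $g_j\to g$, and Borel sets $B_j$ such that
$$|u_j(g_j)-u_j(x_j)|\ge\varepsilon,\qquad\text{where } u_j=A_{n_j}1_{B_j},\quad x_j=t(g_j). \tag{3}$$

Put $x=t(g)$. We have $0\le u_j\lambda^{x_j}\le\lambda^{x_j}\to\lambda^x$. After passing to a subsequence, $u_j\lambda^{x_j}$ therefore converges to a measure dominated by $\lambda^x$. Write this limit as $u\lambda^x$, with $u$ Borel and $0\le u\le1$.

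By (1), $Pu_j-u_j\to0$ uniformly. So for all $\alpha_j,\alpha$ as in Lemma 2,
$$\alpha_j(u_j)\to\alpha(Pu). \tag{4}$$

First take $\alpha_j=\varphi\lambda^{x_j}$, where $0\le\varphi\in C_c(G)$. Then (4) says that $\lambda^x(\varphi u)=\lambda^x(\varphi\,Pu)$. Thus $u=Pu$ almost everywhere on $G^x$. By the Liouville property, $u$ equals a constant $c$ almost everywhere on $G^x$. By (2), $Pu=c$ *everywhere* on $G^x$.

Now take $\alpha_j=\delta_{g_j}$, and then $\alpha_j=\delta_{x_j}$. By (4), both $u_j(g_j)$ and $u_j(x_j)$ tend to $c$. This contradicts (3). ∎

The proof of the theorem is complete.

## 5. Complements

Nothing in this section is needed for the theorem.

### 5.1. Approximate invariance in the measured case

Measured amenability is sometimes defined by approximately invariant systems, and the proof in [K] exhibits such systems. The argument of §4 on a fixed fiber recovers them.

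Under the hypotheses of (a), put $\theta_n^x=\rho^xA_n$. Let $P$ be Liouville at $x$, and let $g\in G^x$. Then $\theta_n^x\ll\lambda^x$, and
$$g\theta_n^{s(g)}-\theta_n^x=\beta A_n,\qquad \text{where }\ \beta=g\rho^{s(g)}-\rho^x\ll\lambda^x,\quad\beta(1)=0.$$
Choose $|f_n|\le1$ with $\|\beta A_n\|=\beta(A_nf_n)$. By (1), every weak\* cluster point of $A_nf_n$ in $L^\infty(\lambda^x)$ is $P$-fixed. It is therefore constant, so $\beta$ annihilates it. By weak\* compactness, $\|\beta A_n\|\to0$.

Thus $\|g\theta_n^{s(g)}-\theta_n^{t(g)}\|\to0$ for $m$-almost every $g$. By dominated convergence, this also holds weak\* in $L^\infty(G,m)$. So (a) is proved for either definition, without using their equivalence.

### 5.2. Densities of powers

Step 4 of the proof in [K] is justified there by continuity of the densities of the powers of $P$. For unbounded $p$ that step needs a further argument. On $G=\mathbb R$, take an even continuous probability density $p\notin L^2$. By Fatou's lemma, $(p*p)(y)\to\infty$ as $y\to0$, so $P^2$ has no continuous density. The issue does not arise in §4, which uses only the density of $P$.

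### 5.3. The Poisson extension

Kaimanovich also proved a generalization of (a) with no Liouville hypothesis. His proofs use either conditional chains or a medial limit. Lemma 1 replaces both.

We first recall the objects in the statement. Let $P$ be an invariant Markov operator on $(G,\lambda,\mu)$ with $mP\ll m$. Let $\Omega$ be the space of paths $\omega=(g_0,g_1,\dots)$ lying in a single fiber $G^{t(\omega)}$. Let $\mathbf P^x$ be the path measure with initial distribution $\lambda^x$, and put $\mathbf P=\int\mathbf P^x\,d\mu(x)$. The groupoid acts on paths coordinatewise, and $h\mathbf P^{s(h)}=\mathbf P^{t(h)}$. The shift $T$ commutes with this action, and $T\mathbf P\ll\mathbf P$.

The *Poisson boundary* is the quotient $b:\Omega\to\Gamma$, with the image measure class, for which $L^\infty(\Gamma)$ consists of the $T$-invariant elements of $L^\infty(\Omega,\mathbf P)$. It carries the quotient action, so $b$ is equivariant.

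The *Poisson extension* is the measured groupoid
$$\widetilde G=\{(\gamma,g)\in\Gamma\times G:t(\gamma)=t(g)\}$$
over $\Gamma$, with Haar system $(\lambda^{t(\gamma)})_\gamma$. Here $(\gamma,g)$ is an arrow from $g^{-1}\gamma$ to $\gamma$. Its convolutions are
$$(\theta*F)(\gamma,g)=\int F(h^{-1}\gamma,h^{-1}g)\,d\theta^\gamma(h),\qquad\theta^\gamma\ll\lambda^{t(\gamma)}.$$

**Proposition** ([K, Theorem 5.2]). *The Poisson extension is amenable.*

Averaging over the shift is Zimmer's idea [Z], and the map $J$ below comes from [K].

*Proof.* Lemma 1, applied to $v\mapsto v\circ T$, gives a positive unital $L^\infty(\Gamma)$-linear map $E:L^\infty(\Omega)\to L^\infty(\Gamma)$. Define $J:L^\infty(\widetilde G)\to L^\infty(\Omega)$ by
$$JF(\omega)=\int F(b\omega,g_0k)\,d\rho^{s(g_0)}(k).$$
It is well defined on classes because $g_0\rho^{s(g_0)}\ll\lambda^{t(\omega)}$. It is positive, unital and $L^\infty(\Gamma)$-linear. It remains to show that $EJ$ commutes with convolutions.

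Given $\theta$, put
$$Mv(\omega)=\int v(h^{-1}\omega)\,d\theta^{b\omega}(h).$$
If $v\ge0$ is null then, by inversion as in §3,
$$\iint v(h^{-1}\omega)\,d\lambda^{t(\omega)}(h)\,d\mathbf P(\omega)=\int\mathbf P^{s(h)}(v)\,dm(h)=0.$$
So $M$ is a kernel operator. Since $bT=b$, it commutes with the shift, and hence with $E$.

Equivariance of $b$ and Fubini's theorem give $J(\theta*F)=MJF$. In particular, $Ma=\theta*a$ for $a\in L^\infty(\Gamma)$. Therefore
$$EJ(\theta*F)=EMJF=MEJF=\theta*EJF.\qquad∎$$

## References

[A] R. Azencott, *Espaces de Poisson des groupes localement compacts*, Lecture Notes in Math. 148, Springer, 1970.

[AR] C. Anantharaman-Delaroche and J. Renault, *Amenable groupoids*, Monogr. Enseign. Math. 36, Geneva, 2000.

[BK] T. Bühler and V. A. Kaimanovich, *Amenability of groupoids and asymptotic invariance of convolution powers*, arXiv:2005.13752.

[CFW] A. Connes, J. Feldman and B. Weiss, *An amenable equivalence relation is generated by a single transformation*, Ergodic Theory Dynam. Systems 1 (1981), 431–450.

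[CL] C.-H. Chu and X. Li, *Amenability, Reiter's condition and Liouville property*, J. Funct. Anal. 274 (2018), 3291–3324.

[D] Y. Derriennic, *Lois « zéro ou deux » pour les processus de Markov. Applications aux marches aléatoires*, Ann. Inst. H. Poincaré Sect. B 12 (1976), 111–129.

[F] H. Furstenberg, *Boundary theory and stochastic processes on homogeneous spaces*, Proc. Sympos. Pure Math. 26 (1973), 193–229.

[G] A. Gournay, *Harmonic projections, recurrent extensions and stability of the Liouville property*, arXiv:2602.00187.

[K] V. A. Kaimanovich, *Amenability and the Liouville property*, Israel J. Math. 149 (2005), 45–85; arXiv:math/0402352.

[Kr] J. Kranz, *Topological and measurewise amenability for locally compact groupoids*, arXiv:2611.10010.

[L] P. B. Larson, *The filter dichotomy and medial limits*, J. Math. Log. 9 (2009), 159–165.

[NS] M. Nemati and J. Sohaei, *Amenability and harmonic $L^p$-functions on hypergroups*, arXiv:1906.05124.

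[O] J. C. Oxtoby, *Ergodic sets*, Bull. Amer. Math. Soc. 58 (1952), 116–136.

[R] J. Renault, *Topological amenability is a Borel property*, Math. Scand. 117 (2015), 5–30; arXiv:1302.0636.

[Z] R. J. Zimmer, *Amenable ergodic group actions and an application to Poisson boundaries of random walks*, J. Funct. Anal. 27 (1978), 350–372.
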